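# Fundamental Limits of Spatial Throughput in Cognitive Radio Networks: A Phase Transition at Path-Loss Exponent Four

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much spatial throughput a secondary network can obtain from a Poisson primary network that must be left almost unharmed. The optimization is over all stationary access protocols, including centralized ones that know every location and channel gain. We prove that positive secondary throughput with no additional primary outage is possible if and only if the path-loss exponent $\alpha$ exceeds 4. This holds for a broad class of fading laws and with arbitrary power control. For Rayleigh fading and $2<\alpha\le4$, we find the optimal trade-off as the relative primary loss $\epsilon$ tends to zero. At fixed transmit power, the optimal secondary throughput is asymptotic to an explicit constant times $\epsilon^{2-\alpha/2}(\ln\frac1\epsilon)^{\alpha/2-1}$ for $\alpha<4$, and times $\ln\ln\frac1\epsilon/\ln\frac1\epsilon$ for $\alpha=4$. A two-round beacon protocol attains these constants. We also find the optimal order with power control. Finally, every protocol that ignores the primary interference margins, including guard zones and fixed beacon thresholds, is shown to obtain at most $\epsilon$ times a polylogarithmic factor.

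## I. Introduction

Opportunistic spectrum access (OSA) [1] rests on the premise that a cognitive radio (CR) network can reuse licensed spectrum without harming its owners. In a large network, this requires the secondary transmitters (STs) to reach their secondary receivers (SRs) while their aggregate interference stays tolerable on every link between a primary transmitter (PT) and a primary receiver (PR).

Two questions follow. Can the secondary network have positive spatial throughput at no cost to the primary network? If not, what is the largest throughput that any protocol can obtain at a small cost?

Stochastic geometry has mainly been used to evaluate particular protocols. In [2], Yin *et al.* studied two independent overlaid Poisson networks under an outage constraint. In [3], Lee and Haenggi analyzed exclusion regions, and in [4], Yazdanshenasan *et al.* gave sharper bounds for the resulting Poisson hole process. In [5], Nguyen and Baccelli treated carrier sensing. In [6], Song *et al.* proposed the threshold-based primary receiver assisted (PRA) and primary transmitter assisted (PTA) protocols, analyzed them under a Poisson approximation, and compared their throughput trade-offs by simulation. Later rules also use the quality of the secondary link [7]. Scaling laws for multihop overlays appear in [8], [9], but they do not resolve a small relative loss. None of these works bounds the trade-off over all protocols.

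In this paper, we answer both questions in the model of [6], without approximating the process of active STs. The key quantity is the *margin* of a PR, namely the additional interference it can accept in the current slot. We use a margin assisted (MA) protocol with two rounds.

*1) Sampling Round:* Each PR sends a beacon whose power decreases with its margin. Each ST becomes a candidate with a probability determined by the beacons it hears and by its own link.

*2) Veto Round:* Each PR silences its strongest candidate interferers until the remaining ones fit within its margin.

Our contributions are as follows.

- Lossless sharing is possible exactly when $\alpha>4$ (Theorem 3.1). Under Rayleigh fading, the lossless throughput then grows without bound with the ST density. For $\alpha\le4$ it is zero at every density.
- For $2<\alpha\le4$, we prove a converse for all protocols and match it with the MA protocol (Theorem 5.2). The match includes the leading constant at fixed power, and is in order with power control.
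- Protocols that ignore the margins fall short of the optimum by a power of $1/\epsilon$, for every $\alpha>2$ (Theorem 5.3). This class contains PRA, PTA and exclusion regions.

The works closest in spirit are those of Zhang [10] and Kang *et al.* [11], who showed that a secondary link benefits from knowing the primary channel. Our setting differs in two respects. First, they consider one primary link, whose margin can be filled without creating outage. A large network contains arbitrarily small margins, and these cause the phase transition. Second, our converse must cover every joint choice of which STs transmit and which PRs are sacrificed.

Several ingredients have precedents. Receivers advertise interference tolerances in [12] and interference prices in [13]. First-moment counting over active sets is used for non-spatial fading networks in [14]. The sampling round is rejection sampling, whose cost is a relative entropy (cf. [15]).

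Section II gives the model, and Section III treats lossless access. Section IV analyzes the MA protocol, and Section V derives the optimal trade-off. Section VI gives numerical values, and Section VII concludes. Table I lists the main symbols.

**Table I. Symbol Notation**

| Symbol | Meaning |
|---|---|
| $\mu_p,\ \lambda_0$ | Density of active PTs, deployed STs |
| $P_p,P_s;\ d_p,d_s;\ \theta_p,\theta_s$ | Powers; link lengths; SIR targets |
| $\delta,\ \gamma,\ \kappa$ | $2/\alpha,\ \ 2/(\alpha-2),\ \ \pi^2\delta/\sin(\pi\delta)$ |
| $s$ | $\theta_pd_p^\alpha P_s/P_p$ |
| $\sigma$ | Primary spatial throughput without STs |
| $U_i,\ J_i$ | Margin of PR $i$, secondary interference at PR $i$ |
| $\epsilon,\ L$ | Allowed relative primary loss, $\ln(1/\epsilon)$ |
| $C(\epsilon),\ C_{pc}(\epsilon)$ | Optimal secondary throughput without, with power control |

## II. Model and Metric

### A. System Model

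The active PTs $X_i$ and the STs $Y_j$ form independent homogeneous Poisson point processes (HPPPs) on $\mathbb R^2$ with densities $\mu_p$ and $\lambda_0$. Their receivers $Z_i$ and $W_j$ lie at distances $d_p$ and $d_s$ in independent uniform directions. The path loss is $\ell(x)=|x|^{-\alpha}$ with $\alpha>2$. All fading power gains are i.i.d. Except in Theorem 3.1, they are exponential with unit mean. Interference powers add, and noise is ignored. A link succeeds when its signal-to-interference ratio (SIR) reaches its target.

A *protocol* assigns a power $\rho_jP_s\ge0$ to each ST. It may use all locations, all gains and independent randomization. We require only that the network together with the powers be stationary. The protocol is *on-off* if $\rho_j\in\{0,1\}$.

Let $h_{ik}$ and $g_{ij}$ be the fading gains to PR $i$ from PT $k$ and ST $j$. Put $G_{ij}=g_{ij}\ell(Y_j-Z_i)$ and
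$$U_i=h_{ii}-\theta_pd_p^\alpha\sum_{k\ne i}h_{ik}\ell(X_k-Z_i),\qquad J_i=s\sum_j\rho_jG_{ij}.$$
Primary link $i$ succeeds exactly when $J_i\le U_i$. We call it *live* if $U_i\ge0$, and *harmed* if $0\le U_i<J_i$. Live links have density $\sigma$. Under Rayleigh fading,
$$\sigma=\mu_p\exp(-\kappa\mu_p\theta_p^\delta d_p^2).$$

### B. Performance Metric

**Spatial Throughput:** $C_p$ and $C_s$ are the densities of successful primary and secondary links.

**Primary Loss:** The loss is $1-C_p/\sigma$. It is at most $\epsilon$ exactly when harmed links have density at most $\sigma\epsilon$.

**Optimal Trade-Off:** $C(\epsilon)$ is the supremum of $C_s$ over on-off protocols with loss at most $\epsilon$. The supremum over all protocols with loss at most $\epsilon$ is $C_{pc}(\epsilon)$. In limits as $\epsilon\to0$, the network parameters are fixed.

### C. Preliminaries

We use the Campbell and Slivnyak–Mecke formulas and the probability generating functional (PGFL) of a Poisson process [16]. Note that $\gamma=\delta/(1-\delta)=\delta(1+\gamma)$, and that $\gamma<1$ exactly when $\alpha>4$. Polar coordinates give, for $p>0$,
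$$\int\frac{\ell}{1+p\ell}\,dx=\kappa p^{\delta-1},\qquad \int\ln(1+p\ell)\,dx=\frac\kappa\delta p^\delta,\qquad\int\ln^2(1+p\ell)\,dx=c_\alpha p^\delta,\tag{1}$$
with $c_\alpha<\infty$. For a fading gain $g$ and $b=\pi\mathbb E g^\delta$, they also give
$$\int\Pr\{g\ell(x)>t\}\,dx=bt^{-\delta},\qquad\int\mathbb E\big[g\ell(x)1_{\{g\ell(x)\le t\}}\big]dx=\gamma bt^{1-\delta}.\tag{2}$$

The live PRs are not Poisson, but the following lemma controls them. Throughout, $U$ is a unit-mean exponential variable.

**Lemma 2.1.** *Given the set of live links and all network variables other than the gains $h_{ii}$, the margins of live links are i.i.d. copies of $U$. Let $\xi_i$ be further independent i.i.d. marks, and let $\phi(z,U,\xi)$ be integrable with $\mathbb E\phi(z,U,\xi)\ge0$ for all $z$. Then $\sum_{i\text{ live}}\phi(Z_i,U_i,\xi_i)$ has mean $\sigma\int\mathbb E\phi\,dz$ and variance at most $\mu_p\int\mathbb E\phi^2dz$.*

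*Proof:* See Appendix A. ∎

## III. Lossless Spectrum Access

We first define the veto round. Take a set of candidate STs with common power $\rho P_s$. A PR with $U_i\ge\epsilon$ vetoes candidate $j$ if
$$s\rho\sum_{l\text{ candidate}}G_{il}1_{\{G_{il}\le G_{ij}\}}>U_i.\tag{3}$$
Candidates that receive no veto transmit.

The candidates not vetoed by such a PR contribute at most $U_i$ to $J_i$. Hence only links with $0\le U_i<\epsilon$ can be harmed. The loss is zero for $\epsilon=0$, and is at most $1-e^{-\epsilon}\le\epsilon$ under Rayleigh fading. Also, deleting candidates never creates a veto.

**Theorem 3.1.** *Suppose the fading gains have finite mean and a density that is bounded, continuous and positive on $(0,\infty)$.*

*(i) If $2<\alpha\le4$, every protocol with zero loss has $\rho_j=0$ for all $j$ almost surely.*

*(ii) If $\alpha>4$, some on-off protocol has zero loss and $C_s>0$.*

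*Proof:* See Appendix B. ∎

*Remark 3.1:* The threshold has a simple interpretation. The STs beyond distance $r$ create interference of order $r^{2-\alpha}$, so a PR with margin $u$ needs a quiet area of order $u^{-\gamma}$. This area has finite mean exactly when $\alpha>4$. Likewise, Poisson disks cover the plane exactly when their mean area is infinite [17]. Part (i) shows that neither channel knowledge nor power control avoids this obstruction.

The veto round alone has explicit guarantees. Let
$$C_A(n)=n\exp\{-\kappa\theta_s^\delta d_s^2(n+\mu_p(P_p/P_s)^\delta)\}$$
be the throughput of secondary Aloha with density $n$ and no primary protection.

**Theorem 3.2.** *Assume Rayleigh fading, so that $b=\pi\Gamma(1+\delta)$. Select candidates independently with density $n\le\lambda_0$, and apply (3) with $\rho=1$.*

*(i) If $\alpha>4$ and $\epsilon=0$, then*
$$C_s\ge C_A(n)\exp\big\{-\mu_p\big[\kappa s^\delta+b\,\Gamma(1-\gamma)(\gamma bsn)^\gamma\big]\big\}.$$

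*(ii) If $\alpha=4$ and $0<\epsilon<1$, a typical candidate is vetoed with probability at most*
$$\sigma\big[\kappa\sqrt s+b^2sn\ln(2e/\epsilon)+\epsilon/(48n)\big].$$

*Proof:* See Appendix C. ∎

## IV. Spatial Throughput with the MA Protocol

### A. Sampling Round

The parameters are a target density $n>0$, a power level $\rho\in(0,1]$, a slack $\eta\in(0,1)$, and constants $K,H>0$. A PR with $U_i\ge\epsilon$ sends a beacon of normalized power $p_i=p(U_i)$, where
$$p(u)=\max\Big\{\Big(\frac{\kappa s\rho n}{(1-\eta)u}\Big)^{1+\gamma},\ \frac Ku\Big\}.\tag{4}$$
Other PRs have $p_i=0$. With $\vartheta=\theta_sd_s^\alpha P_p/(\rho P_s)$, define
$$B_j=\sum_ip_iG_{ij},\qquad\Lambda_j=\sum_i\ln\big(1+p_i\ell(Y_j-Z_i)\big),\qquad\Lambda'_j=\sum_k\ln\big(1+\vartheta\ell(X_k-W_j)\big).$$
Under channel reciprocity, $B_j$ is the total beacon power at ST $j$. The other two quantities depend only on mean received powers.

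ST $j$ is *viable* if its direct fading gain is at least $H+\vartheta\sum_kh'_{jk}\ell(X_k-W_j)$, where $h'_{jk}$ is the gain from PT $k$ to SR $j$. Viable STs independently become candidates with probability
$$\min\{1,(n/\lambda_0)e^{V_j}\},\qquad V_j=H+\Lambda'_j+\Lambda_j-B_j.$$
The veto round (3) follows.

### B. Achievable Throughput

**Theorem 4.1.** *Let*
$$M=H+\frac{\kappa\mu_p}\delta\vartheta^\delta+\frac{\kappa\sigma}\gamma\int_\epsilon^\infty p(u)^\delta e^{-u}du.$$
*If $M<\ln(\lambda_0/n)$, the MA protocol has loss at most $\epsilon$, and*
$$C_s\ge n\Big[1-\frac{cM}{(\ln(\lambda_0/n)-M)^2}-\frac{c}{\eta^2K^{1-\delta}}-\frac{cn}{H^\delta}\Big].\tag{5}$$
*The constant $c$ depends only on the network parameters other than $\lambda_0$.*

*Proof:* See Appendix D. ∎

**Corollary 4.1.** *If $\alpha>4$, then $C(0)\to\infty$ as $\lambda_0\to\infty$.*

*Proof:* Fix any $n$, and take $\epsilon=0$, $\rho=1$, $\eta=1/2$. Choose $K,H$ so that the last two terms in (5) total at most $1/4$. Since $\gamma<1$, $M$ is finite, and it does not depend on $\lambda_0$. Thus $C(0)\ge n/2$ for large $\lambda_0$. ∎

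## V. Optimal Spatial Throughput Trade-Off

### A. Converse for All Protocols

For $2<\alpha\le4$, define
$$\psi=\begin{cases}\Big[\dfrac{(\gamma-1)^2L}{\kappa\sigma}\Big]^{1/\gamma}\epsilon^{1-1/\gamma},&\alpha<4,\\[2mm]\dfrac{\ln L}{\kappa\sigma L},&\alpha=4,\end{cases}\qquad D=\begin{cases}(1-1/\gamma)L,&\alpha<4,\\ \ln L,&\alpha=4.\end{cases}$$
Direct substitution shows that, as $\epsilon\to0$,
$$\frac{\kappa\sigma}\gamma\psi^\gamma\int_\epsilon^\infty u^{-\gamma}e^{-u}du\sim D\sim\ln\frac1\psi.\tag{6}$$

**Theorem 5.1.** *Let $2<\alpha\le4$. Under any protocol with loss at most $\epsilon$, the density $n$ of STs with $\rho_j\ge\rho$ satisfies*
$$\kappa s\rho n\le(1+o(1))\psi\qquad(\epsilon\to0),$$
*uniformly over protocols and over $\rho\in(0,1]$.*

*Proof:* Give these STs power exactly $\rho P_s$ and silence the rest. The loss does not increase, so it suffices to treat protocols with one power level. See Appendix E for $\alpha<4$ and Appendix F for $\alpha=4$. ∎

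### B. Optimal Trade-Off

**Theorem 5.2.** *As $\epsilon\to0$,*
$$C(\epsilon)\sim\begin{cases}\dfrac1{\kappa s}\Big[\Big(\dfrac{4-\alpha}{\alpha-2}\Big)^2\dfrac{L}{\kappa\sigma}\Big]^{\alpha/2-1}\epsilon^{2-\alpha/2},&2<\alpha<4,\\[3mm]\dfrac{4}{\pi^4\sigma s}\,\dfrac{\ln L}L,&\alpha=4.\end{cases}$$
*With power control, $C_{pc}(\epsilon)=\Theta(\epsilon^{2-\alpha/2}L^{\alpha-1})$ for $2<\alpha<4$, and $C_{pc}(\epsilon)=\Theta((\ln L)^3/L)$ for $\alpha=4$. The MA protocol attains all these rates.*

*Proof:* The claims are $C(\epsilon)\sim\psi/(\kappa s)$ and $C_{pc}(\epsilon)=\Theta(\psi D^{\alpha/2})$.

*On-off protocols.* Theorem 5.1 with $\rho=1$ gives the upper bound. For the lower bound, fix $\eta$ and take
$$\rho=H=1,\qquad K=\eta^{-3/(1-\delta)},\qquad n=(1-\eta)^2\psi/(\kappa s).$$
Then $p(u)^\delta\le((1-\eta)\psi/u)^\gamma+(K/u)^\delta$. By (6), $M\le((1-\eta)^\gamma+o(1))D$, while $\ln(\lambda_0/n)\sim D\to\infty$. So (5) gives $C_s\ge n(1-c\eta-o(1))$. Now let $\eta\to0$.

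*Power control, upper bound.* Choose $\rho$ so that $\kappa\mu_p\vartheta^\delta=2D$, which gives $\rho=\Theta(D^{-\alpha/2})$. A link that succeeds with $\rho_j<\rho$ would also succeed at level $\rho$ against the primary interference alone. By the PGFL, links with the latter property have density $\lambda_0e^{-\kappa\mu_p\vartheta^\delta}=\lambda_0e^{-2D}=o(\psi)$. Theorem 5.1 bounds the density of the other successful links by $O(\psi/\rho)$.

*Power control, lower bound.* Take $\eta=1/2$, $H=1$, and $K$ with $4cK^{\delta-1}\le1/2$. Choose $\rho$ and $n$ by
$$\kappa\mu_p\vartheta^\delta/\delta=D/3,\qquad 2\kappa s\rho n=3^{-1/\gamma}\psi.$$
Then $n=\Theta(\psi D^{\alpha/2})\to0$, $M\le(2/3+o(1))D$ and $\ln(\lambda_0/n)\sim D$. So (5) gives $C_s\ge(1/2-o(1))n$. ∎

*Remark 5.1:* The leading term of $C(\epsilon)$ does not depend on $\lambda_0$, $d_s$ or $\theta_s$. It is set by the primary network and the secondary power.

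### C. Protocols without Margin Information

A protocol is *margin-blind* if it depends on the gains $h_{ii}$ at most through the set of live links. It may still be centralized and know all locations and all other gains. The protocols of [3] and [6] are margin-blind.

**Theorem 5.3.** *For every $\alpha>2$, margin-blind protocols with loss at most $\epsilon$ have $C_s=O(\epsilon L^{\alpha/2-1})$ if they are on-off, and $C_s=O(\epsilon L^{\alpha-1})$ with power control.*

*Proof:* See Appendix G. ∎

*Remark 5.2:* For $\alpha<4$, knowing the margins gains a factor of order at least $\epsilon^{1-\alpha/2}$. For $\alpha=4$, an on-off throughput $x\to0$ costs a loss of order at least $x/\ln(1/x)$ without margins. With margins, the least possible loss is
$$\exp\Big\{-(1+o(1))\frac{4\ln(1/x)}{\pi^4\sigma s\,x}\Big\}.$$

## VI. Numerical Results

We evaluate Theorem 3.2 at the parameters of [6], namely $\mu_p=0.01$, $P_p=5$, $P_s=2$, $d_p=d_s=1$ and $\theta_p=\theta_s=3$. The numbers below come from the formulas, not from simulation.

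For $\alpha=5$, the veto round has zero loss. It retains at least 95% of $C_A(n)$ at $n=0.01$, and at least 93% at $n=0.1$.

For $\alpha=4$ and $n=\lambda_0=0.01$, it lets at least 93% of the STs transmit with loss at most $10^{-9}$. At an access probability of 93%, the approximation in [6, Theorem 4.1] gives PRA a loss of about $10^{-2}$.

## VII. Conclusion

A Poisson primary network admits lossless secondary access exactly when $\alpha>4$. For $\alpha\le4$, we found the optimal secondary throughput under strict protection and a beacon protocol that attains it. Knowledge of the primary margins is necessary to approach this optimum.

The results concern fixed-rate links whose interference powers add. Achievability assumes perfect sensing and does not charge for control signals. The exact value of $C(0)$ for $\alpha>4$ and the leading constant of $C_{pc}(\epsilon)$ remain open.

## Appendix A: Proof of Lemma 2.1

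The first statement is the memoryless property of the independent gains $h_{ii}$. The mean follows from Campbell's formula.

Let $f=\theta_pd_p^\alpha\ell/(1+\theta_pd_p^\alpha\ell)$ and $\omega=\mu_p\int f$, so that $\sigma=\mu_pe^{-\omega}$. Consider two PRs at $z,z'$, and drop the interference between their two links. By the PGFL, the second factorial moment density of live PRs is at most
$$\mu_p^2\exp\Big\{-\mu_p\int\big[1-(1-f(x-z))(1-f(x-z'))\big]dx\Big\}=\sigma^2e^{q(z-z')},$$
where $q=\mu_pf*f$. Since $0\le q\le\omega$ and $\int q=\omega^2/\mu_p$, we have
$$\sigma^2\int(e^q-1)\le\frac{\sigma^2e^\omega}\omega\int q=\sigma\omega.$$
Put $\bar\phi(z)=\mathbb E\phi(z,U,\xi)\ge0$. The variance is at most
$$\sigma\int\mathbb E\phi^2+\sigma^2\iint\bar\phi(z)\bar\phi(z')(e^{q(z-z')}-1)\,dz\,dz'\le\sigma(1+\omega)\int\mathbb E\phi^2.$$
Finally, $\sigma(1+\omega)\le\mu_p$. ∎

## Appendix B: Proof of Theorem 3.1

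Let $f_{\max}$ bound the fading density.

*(i)* Define $p(u)=(u\ln(e/u))^{-2}$ for $0<u<1$, and $p(u)=0$ otherwise. This function decreases on $(0,1)$, and $\int_0^1up(u)du=1$. Put $B_j=\sum_ip(U_i)G_{ij}$.

Zero loss means that $J_i\le U_i$ on every live link almost surely. Summing over integer translates of the unit square and using stationarity gives
$$s\,\mathbb E\sum_{Y_j\in[0,1)^2}\rho_jB_j=\mathbb E\sum_{Z_i\in[0,1)^2}p(U_i)J_i\le\mathbb E\sum_{Z_i\in[0,1)^2}p(U_i)U_i\le\mu_pf_{\max}.$$
It therefore suffices to show that every $B_j$ is almost surely infinite. Since $B_j$ does not depend on the protocol, we may consider an ST, indexed 0, added at the origin.

Let $I_i=h_{ii}-U_i\in(0,\infty)$. Choose a compact interval in $(0,\infty)$ that contains $I_i$ for a positive density of PRs. These PRs form a stationary ergodic process, being a translation-equivariant function of an independently marked HPPP. So the $k$-th nearest of them has $|Z_i|^2=\Theta(k)$. Consequently, over those outside a large disk, the numbers $u_i=1/(3|Z_i|^2\ln|Z_i|)$ have an infinite sum.

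Condition on the locations and the $I_i$. For these PRs, the events $\{0<U_i<u_i,\ g_{i0}\ge1\}$ are independent, with probabilities at least a constant times $u_i$. By the Borel–Cantelli lemma, infinitely many occur. For large $|Z_i|$ we have $p(u_i)\ge|Z_i|^4$, so each such event contributes at least $|Z_i|^{4-\alpha}\ge1$ to $B_0$. Hence $B_0=\infty$.

*(ii)* Make every ST a candidate, and apply (3) with $\epsilon=0$ and $\rho=1$. For a typical candidate 0, define
$$S_i=\sum_{l\ne0}G_{il}1_{\{G_{il}\le G_{i0}\}}.\tag{7}$$
By (2), $\mathbb E[S_i\mid G_{i0}=t]=\lambda_0\gamma bt^{1-\delta}$.

Condition on everything except the direct gains of the links. The PRs then veto candidate 0 independently, with probabilities $q_i<1$ satisfying $q_i\le f_{\max}s(G_{i0}+S_i)$. By (2), for a constant $c$,
$$\mathbb E\sum_iq_i\le\mu_p\int_0^\infty\min\{1,c(t+t^{1-\delta})\}\,b\delta t^{-\delta-1}dt.$$
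This is finite because $\delta<1/2$. Hence $\prod_i(1-q_i)>0$ almost surely.

The interference at SR 0 from all PTs and all other STs is finite. The direct gain of link 0 is unbounded and independent of the vetoes. So link 0 transmits and succeeds with positive probability. ∎

## Appendix C: Proof of Theorem 3.2

Define $S_i$ by (7), with the sum over candidates.

*(i)* Given all other variables, the gains $h_{ii}$ are independent, and PR $i$ issues no veto with probability at least $e^{-s(G_{i0}+S_i)}$. Given the locations, link 0 succeeds against all PTs and all candidates with probability $\prod_iv_p(X_i)\prod_{l\ne0}v_s(Y_l)$, where
$$v_p(x)=\frac1{1+\theta_sd_s^\alpha(P_p/P_s)\ell(x-W_0)},\qquad v_s(y)=\frac1{1+\theta_sd_s^\alpha\ell(y-W_0)}.$$
This event uses gains that play no part in the vetoes. Hence
$$C_s\ge n\,\mathbb E\Big[\prod_iv_p(X_i)e^{-s(G_{i0}+S_i)}\prod_{l\ne0}v_s(Y_l)\Big].$$
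Apply the PGFL to the other candidates. Using (2) and $1-\prod a_k\le\sum(1-a_k)$ for $a_k\in[0,1]$, we get
$$C_s\ge ne^{-\kappa n\theta_s^\delta d_s^2}\,\mathbb E\prod_iv_p(X_i)\,e^{-sG_{i0}}\,e^{-\gamma bsnG_{i0}^{1-\delta}}.$$
Apply the PGFL and the same inequality to the primary links. The three factors contribute $-\mu_p$ times
$$\kappa\theta_s^\delta d_s^2(P_p/P_s)^\delta,\qquad\kappa s^\delta,\qquad b\,\Gamma(1-\gamma)(\gamma bsn)^\gamma$$
to the exponent. This proves (i).

*(ii)* A live PR vetoes with probability
$$(e^{-\epsilon}-e^{-s(G_{i0}+S_i)})_+\le(1-e^{-sG_{i0}})+\min\{1,(sS_i-\epsilon)_+\}.$$
Summed over live PRs, the first term has mean $\sigma\kappa\sqrt s$.

Given $G_{i0}=t$, the variable $sS_i$ has mean $m=bsn\sqrt t$ and variance $v=m^3/(3b^2sn^2)$. By (2), the values $m$ of the live PRs have intensity $\sigma b^2sn\,m^{-2}dm$. For $m>\epsilon/2$, the second term has mean at most $\min\{1,m\}$. For $m\le\epsilon/2$, it has mean at most $v/(2\epsilon)$, because $(x-\epsilon/2)_+\le x^2/(2\epsilon)$. Integration gives $\sigma b^2sn\ln(2e/\epsilon)$ and $\sigma\epsilon/(48n)$, respectively. ∎

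## Appendix D: Proof of Theorem 4.1

The loss bound was shown after (3). Since $M<\infty$, the sums defining $V_j$ are almost surely finite.

Condition on the primary network, including its margins. Given the location of a secondary link, it is viable with probability $e^{-H-\Lambda'}$. Independently, $\mathbb Ee^{-B}=e^{-\Lambda}$. Thus $1_{\{\text{viable}\}}e^V$ is a probability density with respect to the law of the link's gains. Under the new law the link is viable, and
$$g_{ij}=\frac{g'_{ij}}{1+p_i\ell(Y_j-Z_i)},$$
where the $g'_{ij}$ are i.i.d. unit-mean exponentials.

Let $\Pi$ be a Poisson process of secondary links with density $n$ and gains drawn from this law. Retain each point with probability $\min\{1,(\lambda_0/n)e^{-V}\}$. The retained points are conditionally Poisson with the same intensity as the candidates, so we may identify the two. The locations of $\Pi$ are independent of the primary network.

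A typical point 0 of $\Pi$ yields a successful transmission unless one of the following three events occurs.

*1) It is not retained.* This requires $V_0>\ln(\lambda_0/n)$. With $x_i=p_i\ell(Y_0-Z_i)$,
$$\Lambda_0-B_0=\sum_i\Big[\ln(1+x_i)-\frac{x_ig'_{i0}}{1+x_i}\Big].$$
Given $x_i$, each summand has nonnegative mean and second moment at most $6\ln^2(1+x_i)$. Apply Lemma 2.1 to this sum and Campbell's formula to $\Lambda'_0$. By (1), $\mathbb EV_0=M$ and $\operatorname{Var}V_0\le cM$. Chebyshev's inequality gives the first error term in (5).

*2) It would be vetoed if all of $\Pi$ were candidates.* Define $S_i$ by (7) over $\Pi$. Condition on the primary network and the gains of point 0. For a PR with $U_i\ge\epsilon$, put $z_i=s\rho G_{i0}/U_i$. By (1) and (4),
$$\mathbb E[s\rho S_i/U_i]\le\kappa s\rho n\,p_i^{\delta-1}/U_i\le1-\eta.$$
The Poisson sum $s\rho S_i/U_i$ has terms at most $z_i$, so its variance is at most $z_i$.

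A veto requires $z_i+s\rho S_i/U_i>1$. This has probability at most $4z_i/\eta^2$, by Chebyshev's inequality if $z_i\le\eta/2$ and trivially otherwise. Removing the conditioning and using $p(u)\ge K/u$,
$$\mathbb E\sum_iz_i=\sigma\kappa s\rho\int_\epsilon^\infty\frac{p(u)^{\delta-1}}ue^{-u}du\le\sigma\kappa s\,\Gamma(1-\delta)K^{\delta-1}.$$
This gives the second error term.

*3) The secondary interference is too large.* Let $I$ be $\theta_sd_s^\alpha$ times the total faded path gain from $\Pi\setminus\{0\}$ to SR 0. A viable transmitting link succeeds if $I\le H$. By the PGFL,
$$\Pr\{I>H\}\le2(1-\mathbb Ee^{-I/H})\le2\kappa\theta_s^\delta d_s^2\,nH^{-\delta}.$$
This gives the last error term. ∎

## Appendix E: Proof of Theorem 5.1 for $\alpha<4$

Suppose the claim fails. Then, for some $\zeta>1$ and a sequence $\epsilon\to0$, there are one-level protocols with $\nu:=\kappa s\rho n\ge\zeta\psi$. By independently silencing STs, we may assume $\nu=\zeta\psi$. Put
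$$T=\frac{\kappa n}\gamma\Big(\frac\nu\epsilon\Big)^\gamma.$$
The definition of $\psi$ and the bound $\rho\le1$ give $(\nu/\epsilon)^\gamma=\Theta(L/\epsilon)$, $T\to\infty$, and
$$\frac{\sigma\epsilon T}{\gamma-1}=\zeta^\gamma nD,\qquad\ln\frac{e\lambda_0}n\le(1+o(1))D.\tag{8}$$

*Step 1: Counting active sets.* Fix a square $\Omega$. The index $i$ ranges over its live PRs. For a set $A$ of STs in $\Omega$, define
$$\chi_i(A)=1\Big\{s\rho\sum_{j\in A}G_{ij}>U_i\Big\},\qquad\Phi_i(A)=\sup_{p\ge0}\Big[\sum_{j\in A}\ln\big(1+p\ell(Y_j-Z_i)\big)-\frac{pU_i}{s\rho}\Big],$$
and $\tilde\Phi_i=(\min\{T,\Phi_i\}-1)_+$.

Condition on all locations and margins. For fixed $A$, the $\chi_i(A)$ are independent, and Chernoff's bound gives $\Pr\{\chi_i=0\}\le e^{-\Phi_i}$. It follows that $\mathbb Ee^{\tilde\Phi_i-T\chi_i}\le1$. Indeed, this is clear if $\tilde\Phi_i=0$, and otherwise the expectation is at most $e^{\tilde\Phi_i}(e^{-\Phi_i}+e^{-T})\le2/e$.

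Let $N$ be the number of STs in $\Omega$, and put
$$\mathcal Z=\sum_A(n/\lambda_0)^{|A|}\exp\sum_i\big(\tilde\Phi_i(A)-T\chi_i(A)\big).$$
Then $\mathbb E\mathcal Z\le\mathbb E(1+n/\lambda_0)^N=e^{n|\Omega|}$.

From now on, $A$ is the set that the protocol activates in $\Omega$. Then $\mathbb E|A|=n|\Omega|$, and $\chi_i(A)=1$ implies that link $i$ is harmed. Bound the term of $A$ by $\mathcal Z$, take logarithms, and apply Jensen's inequality:
$$\frac1{|\Omega|}\mathbb E\sum_i\tilde\Phi_i(A)\le\sigma\epsilon T+n\ln\frac{e\lambda_0}n.\tag{9}$$

*Step 2: Counting small margins.* Fix $\eta\in(0,1/2)$ and set $r^2=\sqrt L/\epsilon$. Let $\Omega$ be a union of squares $Q$ with side $r$ and centers $z_Q$. Put $\tilde\ell(x)=(|x|+r)^{-\alpha}$ and
$$\bar m=s\sum_{\text{all STs}}\tilde\ell(Y_j-z_Q).$$
Let $N_Q(u)$ count the PRs in $Q$ with $0\le U_i<u$. We claim that every integrable random variable $m\le\bar m$, however it depends on the network, satisfies
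$$\mathbb EN_Q(m)\ge(1-\eta)^3\sigma r^2\,\mathbb Em-O(1).\tag{10}$$

Let $N_0$ be the number of live PRs in $Q$. Given $N_0$, their values $1-e^{-U_i}$ are i.i.d. uniform. Define
$$\Delta=\sup_{u\ge0}\big[(1-\eta)N_0(1-e^{-u})-N_Q(u)\big].$$
Round $1-e^{-u}$ down to a multiple $k/N_0$. The binomial lower-tail bound then gives $\mathbb E\Delta\le1+\sum_{k\ge1}ke^{-\eta^2k/2}=O(1)$.

Since $1-e^{-u}\ge(1-\eta)u$ on $[0,\eta]$,
$$N_Q(m)\ge(1-\eta)^3\sigma r^2m-\Delta-\sigma r^2\bar m\big(1_{\{N_0<(1-\eta)\sigma r^2\}}+1_{\{\bar m>\eta\}}\big).$$
The variable $\bar m$ is independent of $N_0$. It has mean $O(r^{2-\alpha})=o(1)$ and variance $O(r^{2-2\alpha})$. By Lemma 2.1, the first indicator has mean $O(r^{-2})$. Once $\mathbb E\bar m\le\eta/2$, we also have $\mathbb E[\bar m1_{\{\bar m>\eta\}}]\le4\operatorname{Var}(\bar m)/\eta$. So the last term has mean $o(1)$, which proves (10).

*Step 3: Lower bound on the left side of (9).* For $t\in[\eta T,T]$, define $p_t$ by $p_t^\delta=\gamma t/(\kappa n)$, and set
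$$m_{Q,t}=\frac{s\rho}{p_t}\Big[\sum_{j\in A}\ln\big(1+p_t\tilde\ell(Y_j-z_Q)\big)-t\Big]\le\bar m.$$
For $Z_i\in Q$ we have $\ell(Y_j-Z_i)\ge\tilde\ell(Y_j-z_Q)$. So every PR counted by $N_Q(m_{Q,t})$ has $\Phi_i(A)>t$.

The active STs have mean measure $n\,dy$. As $\Omega$ grows with $\epsilon$ fixed, the average of $\mathbb Em_{Q,t}$ over $Q$ therefore tends to
$$\frac{s\rho}{p_t}\Big[n\int\ln(1+p_t\tilde\ell)\,dx-t\Big].$$
Since $p_t^\delta=\Theta(L/\epsilon)\gg r^2$, scaling and (1) show that the integral is $(1-o(1))\kappa p_t^\delta/\delta$, uniformly in $t$. The last display thus equals
$$(1-o(1))\frac{s\rho\gamma t}{p_t}=(1-o(1))\,\nu p_t^{\delta-1}=(1-o(1))\,\epsilon\,(T/t)^{1/\gamma}.$$

For small $\epsilon$ we have $\eta T\ge1$, so $\tilde\Phi_i\ge\int_{\eta T}^T1_{\{\Phi_i>t\}}dt$. Apply (10), note that $r^{-2}=o(\epsilon)$, and use Fatou's lemma:
$$\liminf_{|\Omega|\to\infty}\frac1{|\Omega|}\mathbb E\sum_i\tilde\Phi_i(A)\ge\sigma\epsilon T\Big[(1-\eta)^3(1-\eta^{1-1/\gamma})\frac\gamma{\gamma-1}-o(1)\Big].$$
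Compare this with (9) and divide by $\sigma\epsilon T$. Using (8), let $\epsilon\to0$ and then $\eta\to0$. We obtain
$$\frac\gamma{\gamma-1}\le1+\frac{\zeta^{-\gamma}}{\gamma-1},$$
which contradicts $\zeta>1$. ∎

## Appendix F: Proof of Theorem 5.1 for $\alpha=4$

Here $\delta=1/2$, $D=\ln L$ and $\psi=D/(\kappa\sigma L)$. Fix $\eta\in(0,1/4)$, and set
$$r=\epsilon^{-\eta/2},\qquad R=r\lfloor\epsilon^{-1/2}L^{-2}/r\rfloor.$$
Divide a square $\Omega$ of side $R$ into squares $Q$ of side $r$. Implied constants may depend on $\eta$, but not on $\rho$ or on the protocol.

A set $A$ of STs in a square is *harmless* there if $s\rho\sum_{j\in A}G_{ij}\le U_i$ for every live PR in that square. Give these PRs weights $p_i\ge0$, and put $B_j=\sum_ip_iG_{ij}$. Summing the weighted constraints shows that, for harmless $A$ and $\beta>0$,
$$\#\{j\in A:B_j\ge\beta\}\le\frac{\sum_ip_iU_i}{s\rho\beta}.\tag{11}$$

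In a square of side $w$ we use $p_i=p(U_i)$, where
$$p(u)=(a/u)^2\,1\{u_1\le u\le u_2\},\qquad u_1=L^4/w^2,$$
with $a=\Theta(\psi)$ and $u_2\to0$. Writing $p=p(U)$, we have
$$\mathbb E\sqrt p\sim a\ln(u_2/u_1),\qquad\mathbb E[pU]=a\,\mathbb E\sqrt p,\qquad\mathbb E(pU)^2\le a^4/u_1.\tag{12}$$

Call a point *interior* if it is at least $w/L^2$ from the boundary of the square. Non-interior points occupy area $O(w^2/L^2)=o(w^2\psi)$. For an interior point $y$, the bound $\mathbb Ep\le a^2/u_1$ gives
$$\int_{z\text{ outside the square}}\mathbb E[p]\,\ell(z-y)\,dz\le\pi a^2=o(1).\tag{13}$$

*Step 1: A rough bound in each $Q$.* Take $w=r$, $u_2=L^{-3}$ and $a=8\psi/\eta$. Then $\kappa\sigma\mathbb E\sqrt p\sim8D$. Let
$$q(x)=\mathbb E\frac{p\ell(x)}{1+p\ell(x)}\le L^{-3},\qquad F(y)=\sum_{i\text{ live in }Q}q(Z_i-y).$$
For interior $y$, (1), (13) and Lemma 2.1 show that $F(y)$ has mean $(8+o(1))D$ and variance $O(DL^{-3})$. Hence $\Pr\{F(y)<4D\}=O(L^{-3})$.

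Given the locations of the live PRs, an ST at $y$ has $\mathbb Ee^{-B_j}=\prod_i(1-q(Z_i-y))\le e^{-F(y)}$. For an interior ST, therefore,
$$\Pr\{B_j<D\}\le O(L^{-3})+e^{-3D}=O(L^{-3}).$$
By (11), every harmless set in $Q$ has size at most $K_Q+K'_Q$, where
$$K_Q=\frac{\sum_ip_iU_i}{s\rho D},\qquad K'_Q=\#\{j:Y_j\in Q,\ B_j<D\}.$$
The preceding bound, (12) and Lemma 2.1 give
$$(\mathbb EK_Q^2)^{1/2}=O(r^2\psi/\rho),\qquad\mathbb EK'_Q=o(r^2\psi).\tag{14}$$

*Step 2: The sharp bound in $\Omega$.* Now use new weights, with $w=R$, $u_2=L^{-2}r^{-2}$ and $a=\psi/(1-\eta)$. Then $\kappa\sigma\mathbb E\sqrt p\sim D$. For each $Q$ whose center $z_Q$ is interior to $\Omega$, put
$$\Lambda_Q=\sum_{i\text{ live in }\Omega}\ln\big(1+p_i(|Z_i-z_Q|+r)^{-4}\big).$$
Every nonzero weight satisfies $\sqrt{p_i}\ge aL^2r^2\gg r^2$. So scaling, (1), (13) and Lemma 2.1 give $\mathbb E\Lambda_Q=(2+o(1))D$ and $\operatorname{Var}\Lambda_Q=O(D)$. Call $Q$ *bad* if $\Lambda_Q<(2-\eta)D$, and *good* otherwise. Each square is bad with probability $O(1/D)$.

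A harmless set in $\Omega$ is covered by four classes of STs. We bound each class by a quantity that does not depend on the set.

1. STs in squares with non-interior centers. Their mean number is $o(R^2\psi)$.
2. Members of the set in bad squares. The members in $Q$ form a harmless set in $Q$, so there are at most $\sum_{Q\text{ bad}}(K_Q+K'_Q)$ of them. By (14) and the Cauchy–Schwarz inequality, this has mean $o(R^2\psi/\rho)$.
3. STs in good squares with $B_j<(1-2\eta)D$. Given all locations and margins, $\mathbb Ee^{-B_j}\le e^{-\Lambda_Q}$. So an ST in a good square belongs to this class with probability at most $e^{-(1+\eta)D}=L^{-1-\eta}$. The mean number is $o(R^2\psi)$.
4. Members of the set with $B_j\ge(1-2\eta)D$. By (11) and (12), their number is bounded by a variable with mean
$$\frac{\sigma R^2a\,\mathbb E\sqrt p}{s\rho(1-2\eta)D}\sim\frac{R^2\psi}{\kappa s\rho(1-\eta)(1-2\eta)}.$$

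*Step 3: The protocol.* Some PR in $\Omega$ is harmed with probability at most $\sigma\epsilon R^2\le\sigma L^{-4}$. By the Cauchy–Schwarz inequality, this event contributes $O(R^2L^{-2})=o(R^2\psi)$ to the mean number $nR^2$ of active STs in $\Omega$. Outside this event, the active set is harmless in $\Omega$. Step 2 now gives
$$\kappa s\rho n\le\frac{(1+o(1))\psi}{(1-\eta)(1-2\eta)}.$$
Letting $\eta\to0$ finishes the proof. ∎

## Appendix G: Proof of Theorem 5.3

Here $c,c'>0$ depend only on the network parameters and may change from line to line. Let $Q$ be a square of large side $r$. Call ST $j$ *shielded* if fewer than $cr^2$ live PRs in $Q$ have $g_{ij}\ge1$. We first show that, for small enough $c$, a given ST is shielded with probability at most $c'e^{-cr^2}$.

Place in $Q$ a grid of $\Theta(r^2)$ cells of side $2d_p+3$, each with a concentric unit square as its core. A cell is *clean* if it contains exactly one PR and that PR lies in the core. Every interfering PT is then at distance at least 1 from the core. The PRs form an HPPP, so cells are clean independently with a fixed positive probability.

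The function
$$F(x)=\sum_{\text{cells}}\max\{1,\operatorname{dist}(x,\text{core})\}^{-\alpha}$$
is bounded uniformly in $r$ and has integral $O(r^2)$. Hence $\mathbb E\exp\sum_kF(X_k)\le e^{c'r^2}$. Except with probability exponentially small in $r^2$, there are therefore at least $cr^2$ clean cells and $\sum_kF(X_k)\le c'r^2$.

On this event, at least half of the PRs in clean cells have $\sum_{k\ne i}\ell(X_k-Z_i)\le c'$. Given the locations, each of these is live and has $g_{ij}\ge1$ with probability at least $e^{-1-c'\theta_pd_p^\alpha}$, independently. Chernoff's bound proves the claim.

Fix $\rho\le1$. Let $n$ be the density of STs with $\rho_j\ge\rho$, and let $A$ be the set of these STs in $Q$. Every PR in $Q$ satisfies
$$J_i\ge J'_i:=s\rho(2r)^{-\alpha}\,\#\{j\in A:g_{ij}\ge1\}.$$
If $Q$ contains at most $2\lambda_0r^2$ STs, then $J'_i\le1$ for large $r$. The complementary event contributes at most $c'r^2e^{-cr^2}$ to $\mathbb E|A|$, and so do the shielded STs.

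For a margin-blind protocol, Lemma 2.1 shows that a live link is harmed with conditional probability $1-e^{-J_i}\ge\frac12\min\{1,J'_i\}$. Summing over the live PRs in $Q$ gives
$$\sigma\epsilon r^2\ge c\rho\,r^{2-\alpha}\big(nr^2-c'r^2e^{-cr^2}\big).$$
Taking $r^2$ to be a large constant times $L$ yields $n=O(\epsilon L^{\alpha/2-1}/\rho)$.

The choice $\rho=1$ proves the on-off bound. With power control, choose $\rho=\Theta(L^{-\alpha/2})$ so that $\kappa\mu_p\vartheta^\delta=L$. As in the proof of Theorem 5.2, successful links with $\rho_j<\rho$ have density at most $\lambda_0\epsilon$. Hence $C_s=O(\epsilon L^{\alpha-1})$. ∎

## References

[1] Q. Zhao and B. M. Sadler, "A survey of dynamic spectrum access," *IEEE Signal Process. Mag.*, 2007.

[2] C. Yin, L. Gao, T. Liu, and S. Cui, "Transmission capacities for overlaid wireless ad hoc networks with outage constraints," arXiv:0901.0492.

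[3] C.-H. Lee and M. Haenggi, "Interference and outage in Poisson cognitive networks," *IEEE Trans. Wireless Commun.*, 2012.

[4] Z. Yazdanshenasan, H. S. Dhillon, M. Afshang, and P. H. J. Chong, "Poisson hole process: Theory and applications to wireless networks," arXiv:1601.01090.

[5] T. V. Nguyen and F. Baccelli, "A stochastic geometry model for cognitive radio networks," *The Computer Journal*, 2012.

[6] X. Song, C. Yin, D. Liu, and R. Zhang, "Spatial throughput characterization in cognitive radio networks with threshold-based opportunistic spectrum access," arXiv:1312.2688.

[7] Z. Chen and M. Kountouris, "Decentralized opportunistic access for D2D underlaid cellular networks," arXiv:1607.05543.

[8] S.-W. Jeon, N. Devroye, M. Vu, S.-Y. Chung, and V. Tarokh, "Cognitive networks achieve throughput scaling of a homogeneous network," arXiv:0801.0938.

[9] A. Banaei, C. N. Georghiades, and S. Cui, "Large overlaid cognitive radio networks: From throughput scaling to asymptotic multiplexing gain," arXiv:1103.0843.

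[10] R. Zhang, "Optimal power control over fading cognitive radio channels by exploiting primary user CSI," arXiv:0804.1617.

[11] X. Kang, R. Zhang, Y.-C. Liang, and H. K. Garg, "Optimal power allocation strategies for fading cognitive radio channels with primary user outage constraint," *IEEE J. Sel. Areas Commun.*, vol. 29, no. 2, pp. 374–383, 2011.

[12] J. P. Monks, V. Bharghavan, and W.-M. W. Hwu, "A power controlled multiple access protocol for wireless packet networks," in *Proc. IEEE INFOCOM*, 2001.

[13] J. Huang, R. A. Berry, and M. L. Honig, "Distributed interference compensation for wireless networks," *IEEE J. Sel. Areas Commun.*, 2006.

[14] M. Ebrahimi, M. A. Maddah-Ali, and A. K. Khandani, "Throughput scaling laws for wireless networks with fading channels," *IEEE Trans. Inf. Theory*, 2007.

[15] S. Chatterjee and P. Diaconis, "The sample size required in importance sampling," *Ann. Appl. Probab.*, 2018.

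[16] G. Last and M. Penrose, *Lectures on the Poisson Process*. Cambridge Univ. Press, 2017.

[17] R. Meester and R. Roy, *Continuum Percolation*. Cambridge Univ. Press, 1996.
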